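\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\sm}{\setminus}
\newcommand{\bd}{\partial}
\newcommand{\id}{\mathrm{Id}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\fix}{Fix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremain}{Theorem}
\renewcommand{\thetheoremain}{\Alph{theoremain}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Boundedness of invariant disks]{A short proof of the boundedness of invariant disks for surface homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koropecki and Tal proved that if a homeomorphism of a closed orientable surface is homotopic to the identity and has an inessential fixed point set, then its invariant open disks without wandering cross-cuts have lifts of uniformly bounded diameter. We give a short self-contained proof, the same in every positive genus, which uses only plane topology and covering spaces. The new step is to apply the triple boundary lemma of Koropecki, Le~Calvez and Tal to three consecutive iterates of a single lift of the disk. This removes the reduction to the torus on which the earlier proofs depend.
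\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An open topological disk in a surface contains no essential loop, yet it may wind around the surface so much that its lifts to the universal covering are unbounded. To separate the ``islands'' of a surface homeomorphism from the part of the dynamics that involves the topology of the surface, one needs to know that invariant disks do not behave in this way. This note gives a simpler proof of the theorem of Koropecki and Tal which guarantees it.

Let $S$ be a closed orientable surface with a Riemannian metric, and let $\pi\colon\hat S\to S$ be its universal covering, with the lifted metric. The \emph{covering diameter} $\mc D(U)$ of an open topological disk $U\subset S$ is the diameter of any connected component of $\pi^{-1}(U)$. A subset of $S$ is \emph{inessential} if it has an open neighborhood in which every loop is null-homotopic in $S$. A set $E$ is \emph{wandering} for a homeomorphism $f$ if $f^n(E)\cap E=\emptyset$ for every $n\geq1$. Cross-cuts are defined in \S\ref{sec:cross}.

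\begin{theoremain}[{\cite[Theorem A]{KT18}}]\label{th:main}
Let $f\colon S\to S$ be a homeomorphism homotopic to the identity, and suppose that $\fix(f)$ is inessential. Then there is $M>0$ such that $\mc D(U)\leq M$ for every $f$-invariant open topological disk $U$ without wandering cross-cuts.
\end{theoremain}

In \cite{KT18}, this result underlies the boundedness of connected invariant open sets of area-preserving maps and the description of fully essential dynamics. A recent application appears in \cite{GT26}.

A version for the torus was first obtained in \cite{KT14}. The proofs in \cite{KT14,KT18} rest on Le~Calvez's equivariant Brouwer theory \cite{LC05} and on Jaulent's maximal isotopies \cite{Jau14}. The simplest earlier proof known to us is that of Koropecki, Le~Calvez and Tal \cite{KLT19}. They replace these tools by their \emph{triple boundary lemma}: in the plane, a closed disk disjoint from its image cannot meet three disjoint invariant disks without wandering cross-cuts.

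That lemma gives Theorem~\ref{th:main} directly when one lift of $f$ preserves all the lifts of $U$. On a hyperbolic surface, however, the natural lift $\hat f$ of $f$ may send a lift $V$ of $U$ to $TV$, for a nontrivial deck transformation $T$. For this \emph{non-contractible case}, \cite{KLT19} refers back to \cite[\S3.4]{KT18}. There one extends $T^{-1}\hat f$ to the circle at infinity, passes to the quotient by $T^2$, and glues the two boundary circles to form a torus. One must then show that the hypotheses survive this construction, that invariant disks stay away from the glued circle, and that the two metrics involved are comparable. A lemma of Franks \cite{Fra88} is also used, to find a fixed point in $U$ and so restrict $T$ to finitely many possibilities.

All of this can be replaced by one observation. If $T\neq\id$, then
\[
\hat f^{-1}(V)=T^{-1}V,\qquad V,\qquad \hat f(V)=TV
\]
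are already three disjoint disks invariant by $T^{-1}\hat f$, and they stay close to each other because $\hat f$ has bounded displacement. Apply the triple boundary lemma to a \emph{large} disk which meets all three. It shows that only finitely many $T$ occur among the lifts of $U$ meeting a given compact set (Lemma~\ref{lem:types}). A second application, to small disks, then bounds the number of these lifts away from the fixed points. The proof needs no Brouwer theory, no hyperbolic geometry and no auxiliary surface.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:triple} proves the triple boundary lemma, so that no dynamical result has to be quoted. The statements of that section, the trapping argument and the final use of orientation come from \cite{KLT19}, and the cross-cut technique goes back to \cite[Lemma~4.6]{KLN15}. We only shorten the argument: a single minimizing choice replaces the partial order on cross-cuts, the induction on its maximal elements, and the appeal to a separation theorem. Section~\ref{sec:proof} contains the new step and the proof of Theorem~\ref{th:main}. The idea of counting the lifts which meet small free disks is also taken from \cite{KLT19}.

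\section{Preliminaries}\label{sec:prelim}

All disks are topological disks. A set $E$ is \emph{invariant} by a homeomorphism $F$ if $F(E)=E$, and \emph{free} if $F(E)\cap E=\emptyset$. Note that $F$ and $F^{-1}$ have the same wandering sets.

\subsection{Cross-cuts}\label{sec:cross}
Let $U$ be an open disk in a surface, and let $C\subset U$ be a simple open arc whose two ends converge to points of $\bd U$. Then $U\sm C$ has two components, the \emph{sides} of $C$, and the boundary in $U$ of each side is $C$. As in \cite{KT18}, we call $C$ a \emph{cross-cut} if each side has more than one point of $\bd U$ in its boundary. This is automatic if the endpoints of $C$ are distinct. In the plane we shall only use cross-cuts with distinct endpoints, and there the words ``without wandering cross-cuts'' refer only to these.

Suppose that $U\subset\R^2$, and let $X$ be the intersection of $U$ with the union of two disjoint Jordan curves, each having at least two points outside $U$. The components of $X$ are cross-cuts. By the Schoenflies theorem, near each of its points $X$ looks like a straight line in the plane. Since $X$ is closed in $U$, we have:
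\begin{itemize}
\item[(a)] A compact subset of $U$ meets only finitely many components of $X$.
\item[(b)] Each component $C$ of $X$ is \emph{adjacent} to (that is, contained in the boundary of) exactly two components of $U\sm X$, one on each side. These two, together with $C$, form a neighborhood of $C$, and every point of $C$ is accessible from both.
\end{itemize}

\subsection{Lifts and their types}\label{sec:lifts}
Theorem~\ref{th:main} is trivial for the sphere, so we assume that $S$ has positive genus. Then $\hat S$ is homeomorphic to $\R^2$. The deck group $G$ is torsion-free, and it acts properly discontinuously by orientation-preserving isometries. Lifting a homotopy from the identity to $f$, starting at the identity of $\hat S$, gives a lift $\hat f$ of $f$. It is an orientation-preserving homeomorphism which commutes with every element of $G$. We fix $\hat f$ once and for all.

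Let $U$ be an $f$-invariant open disk. Its \emph{lifts} are the components of $\pi^{-1}(U)$. They project homeomorphically onto $U$, and $G$ permutes them freely and transitively. Hence for each lift $V$ there is a unique $T\in G$ with $\hat f(V)=TV$, which we call the \emph{type} of $V$.

\begin{lemma}\label{lem:lift}
If $U$ has no wandering cross-cuts, then every lift of $U$ of type $T$ is a disk invariant by $T^{-1}\hat f$, without wandering cross-cuts for this map.
\end{lemma}

\begin{proof}
Let $V$ be such a lift. The projection conjugates $T^{-1}\hat f|_V$ to $f|_U$, so it suffices to check that a cross-cut $C$ of $V$ projects to a cross-cut of $U$. Since $\pi(\bd V)\subset\bd U$, only the condition on the sides is in question. If it failed for the projection of a side $D$ of $C$, then $\bd D$ would lie in the union of the compact simple arc $\overline C$ and one fiber of $\pi$. This union does not separate the plane, whereas $\bd D$ separates the two sides of $C$.
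\end{proof}

\section{The triple boundary lemma}\label{sec:triple}

\begin{lemma}\label{lem:arc}
Let $F$ be a homeomorphism of $\R^2$ and $U$ an invariant open disk without wandering cross-cuts. Let $B$ be a free closed disk such that $\bd B$ meets $U$ and has at least two points outside $U$. Then some point $z\in U\cap\bd B$ is joined to $F(z)$ by a simple arc in $U$ which meets $\bd B\cup F(\bd B)$ only at its endpoints.
\end{lemma}

\begin{proof}
Let $X=U\cap(\bd B\cup F(\bd B))$. Its set of components is $\mc C=\mc C_0\sqcup\mc C_1$, where $\mc C_0$ consists of those in $\bd B$ and $\mc C_1=\{F(C):C\in\mc C_0\}$. Each $C\in\mc C$ is a free cross-cut. Let $D(C)$ be the side of $C$ which does not contain $F(C)$. Thus $F(D(C))=D(F(C))$ for $C\in\mc C_0$.

\smallskip
\emph{Step 1. For every $C\in\mc C$,}
\begin{equation}\label{eq:free}
F(D(C))\cap\big(C\cup D(C)\big)=\emptyset .
\end{equation}
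The set $C\cup D(C)$ is connected and misses $F(C)$. If \eqref{eq:free} failed, this set would therefore lie in the side $F(D(C))$ of $F(C)$. Then $F^{-n}(C)\subset D(C)$ for all $n\geq1$, and $C$ would be wandering. Note that by \eqref{eq:free}, $D(C)$ is also the side which does not contain $F^{-1}(C)$.

\smallskip
\emph{Step 2. There is a component $W$ of $U\sm X$ such that}
\begin{equation}\label{eq:W}
U\sm\cl_U W=\bigcup_{C\in\mc A}D(C),
\end{equation}
\emph{where $\mc A\subset\mc C$ is the set of cross-cuts adjacent to $W$.}

If $x\in D(C)$, then by \eqref{eq:free} every path in $U$ from $x$ to $F(x)$ meets $C$. So by (a), each component of $U\sm X$ lies in only finitely many of the sets $D(C)$. Choose $W$ for which this number is smallest. If $W$ lay in $D(C)$ for some $C\in\mc A$, the other component adjacent to $C$ would lie in one fewer of these sets, since it is on the same side as $W$ of every other element of $\mc C$. Hence $\cl_UW$ misses $D(C)$ for all $C\in\mc A$.

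Conversely, take a path in $U$ from $W$ to a point $x\notin\cl_UW$. Its last point $y$ in $\cl_UW$ belongs to some $C\in\mc A$, and after $y$ it stays on one side of $C$. By (b), all points near $y$ on the side containing $W$ belong to $W$. So the path continues in $D(C)$, and $x\in D(C)$.

\smallskip
\emph{Step 3. There is $C\in\mc C_0$ such that both $C$ and $F(C)$ belong to $\mc A$.}

Suppose not. The set $\mc A$ is nonempty because $W\neq U$. Replacing $(F,B)$ by $(F^{-1},F(B))$ exchanges $\mc C_0$ and $\mc C_1$ and leaves the sets $D(C)$ unchanged, so we may assume that $\mc A\cap\mc C_0\neq\emptyset$. Put
\[
Y=\bigcup_{C\in\mc A\cap\mc C_0}D(C).
\]
Let $C\in\mc A\cap\mc C_0$. Since $F(C)\notin\mc A$, \eqref{eq:W} gives $C'\in\mc A$ with $F(C)\subset D(C')$.

We claim that $C'\in\mc C_0$. Otherwise $C'=F(C'')$ with $C''\in\mc C_0$, and $C\subset D(C'')$. By the definition of $D(C'')$, the cross-cut $C'$ lies on the other side of $C''$. This is impossible, because $C\cup W\cup C'$ is connected and misses $C''$.

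The connected set $U\sm D(C')$ misses $F(C)$, so it lies on one side of $F(C)$. It contains $C$, so by \eqref{eq:free} this side is not $F(D(C))$. Therefore
\[
F\big(C\cup D(C)\big)\subset D(C')\subset Y .
\]
As this holds for all $C\in\mc A\cap\mc C_0$, we get $F(Y)\subset Y$, and $F^n(C)\subset Y$ for all such $C$ and all $n\geq1$. But $C$ misses $Y$ by \eqref{eq:W}. So $C$ is wandering, a contradiction.

\smallskip
Finally, take $C$ as in Step 3 and any $z\in C$. By (b), both $z$ and $F(z)$ are accessible from $W$, so they are joined by a simple arc with interior in $W$.
\end{proof}

\begin{proposition}[Triple boundary lemma, {\cite[Theorem 4]{KLT19}}]\label{pro:triple}
Let $F$ be an orientation-preserving homeomorphism of $\R^2$, and let $U_1,U_2,U_3$ be pairwise disjoint invariant open disks without wandering cross-cuts. If a closed disk $B$ meets all three, then $F(B)\cap B\neq\emptyset$.
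\end{proposition}

\begin{proof}
Suppose that $B$ is free. Each $U_i$ is connected and meets both $B$ and $F(B)$, so it meets $\bd B$. Hence Lemma~\ref{lem:arc} applies to each $U_i$. It gives three disjoint arcs, joining points $z_i\in\bd B$ to $F(z_i)$, which cross the annulus bounded by $\bd B$ and $F(\bd B)$ in the sphere $\R^2\cup\{\infty\}$.

Orient each of these two circles as the boundary of its disk, $B$ or $F(B)$. The three arcs cut the annulus into three rectangles, so the triples $(z_1,z_2,z_3)$ and $(F(z_1),F(z_2),F(z_3))$ have opposite cyclic orders. This contradicts the fact that $F\colon B\to F(B)$ preserves orientation.
\end{proof}

\section{Bounding the covering diameter: proof of Theorem \ref{th:main}}\label{sec:proof}

Throughout this section $U$ is an arbitrary $f$-invariant open disk without wandering cross-cuts. By Lemma~\ref{lem:lift} and Proposition~\ref{pro:triple}, for every $T\in G$:
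\begin{equation}\label{eq:two}
\begin{gathered}
\text{a closed disk in $\hat S$ which is free for $T^{-1}\hat f$}\\
\text{meets at most two lifts of $U$ of type $T$.}
\end{gathered}
\end{equation}

\subsection{Finitely many types}

\begin{lemma}\label{lem:types}
For every compact set $K\subset\hat S$ there is a finite set $\Sigma\subset G$, independent of $U$, which contains the type of every lift of $U$ meeting $K$.
\end{lemma}

\begin{proof}
Choose a closed disk $Q\subset\hat S$ containing $\hat f^{-1}(K)\cup K\cup\hat f(K)$, and let
\[
\Sigma=\{\id\}\cup\{T\in G:\hat f(Q)\cap TQ\neq\emptyset\}.
\]
This set is finite because $G$ acts properly discontinuously. Let $V$ be a lift of type $T\neq\id$ which meets $K$. Since $\hat f$ commutes with $T$, the lifts $\hat f^{-1}(V)=T^{-1}V$, $V$ and $\hat f(V)=TV$ all have type $T$. They are distinct because $T^2\neq\id$, and they all meet $Q$. By \eqref{eq:two}, $Q$ is not free for $T^{-1}\hat f$. That is, $T\in\Sigma$.
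\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $N$ be an open neighborhood of $\fix(f)$ in which every loop is null-homotopic in $S$. Then $\pi$ is injective on each component of $\pi^{-1}(N)$. By compactness, $S$ is covered by the interiors of distinct closed disks $B_1,\dots,B_m$, each of which is free for $f$ or contained in $N$. Choose a lift $\hat B_j$ of each $B_j$, and let $\Sigma$ be given by Lemma~\ref{lem:types} for $K=\hat B_1\cup\dots\cup\hat B_m$. The numbers
\[
k=2m\,|\Sigma|,\qquad \delta=\max_j\diam(\hat B_j),\qquad M=\big(k+(k+1)m\big)\,\delta
\]
do not depend on $U$. We show that every lift $V$ of $U$ has diameter at most $M$.

Call the sets $R\hat B_j$, with $R\in G$ and $1\leq j\leq m$, \emph{tiles}, and call such a tile \emph{free} if $B_j$ is free for $f$. If $B_j$ is free, then $\hat B_j$ is free for every lift of $f$. By \eqref{eq:two} it meets at most two lifts of $U$ of each type, and hence at most $2|\Sigma|$ lifts in all. Now $V$ meets $R\hat B_j$ exactly when $R^{-1}V$ meets $\hat B_j$, and the map $R\mapsto R^{-1}V$ is injective. Therefore $V$ meets at most $k$ free tiles.

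Let $x,y\in V$. Since $V$ is connected and covered by the interiors of the tiles, there is a finite chain of distinct tiles, all meeting $V$, such that the first contains $x$, the last contains $y$, and consecutive ones intersect. Deleting the free tiles leaves at most $k+1$ runs of consecutive tiles. The union of a run is a connected subset of $\pi^{-1}(N)$, so $\pi$ is injective on it. A run thus contains at most one translate of each $\hat B_j$, and so at most $m$ tiles. The whole chain has at most $k+(k+1)m$ tiles, each of diameter at most $\delta$. Hence $d(x,y)\leq M$. \qed

\begin{remark}
The absence of wandering cross-cuts was used only in Steps 1 and 3 of Lemma~\ref{lem:arc}. Each time it excluded a locally finite disjoint union of sides of cross-cuts whose closure in $U$ is mapped into that union by $F$ or by $F^{-1}$. Such sets are called boundary trapping regions in \cite{KLT19}. So, with cross-cuts defined as in \S\ref{sec:cross}, the same proof applies under the hypothesis of \cite[Theorem~6]{KLT19} that $U$ has no boundary trapping region.
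\end{remark}

\end{document}
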